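\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\id}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{\bf Pivotal Monitoring of Object-valued Time Series with Root-$n$ Power in Every Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a self-normalized procedure that monitors the marginal distribution of an object-valued time series and has detection boundary $n^{-1/2}$ in every direction. The procedure of Zhang, Kutta and Shao (2026) has boundary $n^{-1/4}$ on a hyperplane of directions, and its power-enhanced version still misses $n^{-1/2}$ there. Like theirs, our statistic uses only pairwise distances, needs no bandwidth or resampling, and is updated recursively. Its closed- and open-end null limits are weighted maxima of independent Student variables, so the asymptotic level is exact. The pre-change series need only be stationary, nonconstant and interlaced $\rho$-mixing, with no mixing rate and no condition on the long-run covariance operator. The boundary is minimax optimal, including its dependence on that operator. We also treat arbitrarily late changes. Finally, we show that under this mixing condition the optimal closed-end delay for a fixed change is $\log^2 n$, up to an arbitrarily slowly growing factor.
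\end{abstract}

\section{Introduction}

Networks, distributions and covariance matrices are often recorded one after another, and a distance is frequently the only structure they come with. In the monitoring problem of \citet{chu}, reviewed by \citet{aue}, the analyst holds a stable sample of size $n$ and must raise an alarm soon after the distribution of the incoming data changes. A kernel embedding turns such a change into a mean shift $\Delta$ in a Hilbert space. The difficulty is calibration. Under serial dependence, the norm of a CUSUM has a limit that involves every eigenvalue of an unknown long-run covariance operator $Q$.

For retrospective testing, self-normalization \citep{shaozhang} offers a way around this. \citet{jiang} use it for changes in Fr\'echet means and variances, which \citet{dubey} had studied under independence. \citet{zzs} treat general changes of the marginal distribution. They estimate the direction of change from the two ends of the sample, project the middle part on it, and self-normalize. Their test has a pivotal limit and root-$n$ power in all directions. \citet{ghoshal} develop related kernel tests.

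In sequential monitoring, these two properties have so far been obtained separately. The procedures of \citet{kk}, \citet{twin} and \citet{bht} are sensitive to all directions, but they are calibrated by estimating the long-run covariance. \citet{zks}, henceforth ZKS, ask for a pivotal procedure that needs neither a bandwidth nor resampling. They observe that the sequential version of the splitting method of \citet{zzs} is not pivotal, and they project on the running mean of the embedded data instead. This gives a pivotal limit (their Theorem~2). However, if $\Delta$ is orthogonal to the pre-change mean $\mu_1$, the detection boundary is $n^{-1/4}$ (their Theorem~3). Adding a power enhancement term with a coefficient $\lambda_n\to0$ improves it to $(n\lambda_n)^{-1/2}$, but the power against orthogonal $n^{-1/2}$-alternatives stays trivial (their Theorem~4). Their theory also requires $\li Q\mu_1,\mu_1\ri>0$ and a mixing rate, and it leaves open change points $k^*$ with $k^*/n\to\infty$.

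We show that a direction estimated from the latest observations is compatible with an exactly pivotal limit, provided that the self-normalizer is updated as well. We form a sequence of orthonormal contrasts of the data and project each one on a direction built from the block that follows it. We then studentize by all earlier contrasts in the sequence, projected on that same direction. In the limit, the resulting ratios are independent Student variables for every $Q\ne0$. For scalar data, the independence of recursively studentized residuals is the basis of self-starting control charts \citep{hawkins}. Our proof combines the rotation argument for data-dependent projections of \citet{lauter} with the backward conditioning used in conformal prediction \citep{vovk}.

The resulting procedure has five main features. First, its null limit is pivotal and has an explicit distribution function (Theorem~\ref{th:null}). Second, it is consistent whenever $\sqrt n\|\Delta\|\to\infty$. More precisely, its boundary is $n\|\Delta\|^2\asymp\|Q\|_\HS$, which is minimax optimal (Theorems~\ref{th:power} and~\ref{th:lower}). Third, both the mixing rate and the nondegeneracy condition of ZKS are removed. Fourth, its closed-end delay is optimal up to an arbitrarily slowly growing factor, and its open-end version covers every change location (Theorems~\ref{th:lower} and~\ref{th:openpower}). Fifth, it is computed from pairwise distances at the same order of total cost as the ZKS statistic.

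Section~\ref{sec:closed} presents the closed-end procedure, its theory, its computation and the lower bounds. Section~\ref{sec:open} treats an unbounded horizon, and Section~\ref{sec:concl} concludes. All proofs are in the supplementary material at the end of the paper.

Hilbert spaces are real and separable, with inner product $\li\cdot,\cdot\ri$ and norm $\|\cdot\|$. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, $\|\cdot\|_2$ for the norm of $L^2[0,\infty)$, and $t_\nu$ for a Student variable with $\nu$ degrees of freedom. Positive constants $c,C$ do not depend on $n$ and may change between occurrences.

\section{Closed-End Monitoring: Construction and Theory}\label{sec:closed}

\subsection{Preliminary Results}

For a sequence $\{Z_t\}$ of random elements, let $\rho(m)$ be the supremum of the maximal correlation between $\sigma(Z_t:t\in I)$ and $\sigma(Z_t:t\in J)$ over all nonempty $I,J\subset\Z$ at distance at least $m$. This is the interlaced coefficient used by ZKS. As they do, we call the sequence $\rho$-mixing if $\rho(m)\to0$. We use two known facts.
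\begin{enumerate}
\item[(F1)] A centered, strictly stationary, real $\rho$-mixing sequence with finite variance has a continuous spectral density $\varphi$, and $N^{-1/2}\sum_{t=1}^NZ_t\stackrel d\to\N(0,2\pi\varphi(0))$ \citep{bradley92}.
\item[(F2)] If $\{\zeta_t\}$ is an independent sequence that is independent of $\{Z_t\}$, then $\{(Z_t,\zeta_t)\}$ has the same coefficients $\rho(m)$ as $\{Z_t\}$. This is a case of the Cs\'aki--Fischer theorem; see \citet{bradley05}.
\end{enumerate}

\begin{lemma}\label{lem:ineq}
Let $Z_1,\dots,Z_N$ be centered, square integrable elements of a Hilbert space, not necessarily stationary, with $\rho(m)\le1/2$. Put $S=\sum_tZ_t$.
\begin{enumerate}
\item[(a)] $\E\|S\|^2\le3m\sum_t\E\|Z_t\|^2$. If $m=1$, then also $\E\|S\|^2\ge\frac13\sum_t\E\|Z_t\|^2$.
\item[(b)] If $\sum_t\|Z_t\|^2\le1$ almost surely, then $\E\exp\{\|S\|/(4m)\}\le10$.
\end{enumerate}
\end{lemma}

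Part (a) and its proof by random signs go back to \citet{bradley92}; see \citet{bryc} for higher moments. For part (b), we combine that device with the passage from a Poincar\'e inequality to exponential tails \citep{gromov}.

\subsection{Problem Setup and Monitoring Statistic}

Let $(\X,d)$ be a separable metric space of negative type. Let $f(x)=\int_{[0,\infty)}e^{-xy}\,dv(y)$, where $v$ is a finite measure with $v((0,\infty))>0$, scaled so that $f(0)=1$. The two embeddings in Section~2.2 of ZKS give a Hilbert space $\bH$ and a map $\Phi:\X\to\bH$ such that
\begin{equation}\label{eq:embed}
\li\Phi(x),\Phi(x')\ri=f\{d(x,x')\},\qquad \int\Phi\,d\varrho\ne0
\end{equation}
for every nonzero finite signed Borel measure $\varrho$ on $\X$. The second property comes from Corollary~3.2 of \citet{ziegel}. Put $Y_t=\Phi(X_t)$. Since $\Phi$ is a homeomorphism onto its image, $\{X_t\}$ and $\{Y_t\}$ have the same mixing coefficients.

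Under $H_0$, we observe $X_t=X_t^{(1)}$ for all $t\ge1$, where $\{X^{(1)}_t\}_{t\in\Z}$ has marginal law $P_1$ and $\mu_1=\int\Phi\,dP_1$. Under the alternative, this holds only for $t\le k^*$, where $k^*\ge n$, and $\E Y_t=\mu_1+\Delta_n$ for $t>k^*$. By (\ref{eq:embed}), every change of the marginal law has $\Delta_n\ne0$. In this section, monitoring ends at time $\lceil Tn\rceil$ for a fixed $T\in(1,\infty)$.

For $u\in L^2[0,\infty)$ with bounded support, define
\[
S_n(u)=\sum_{t\ge1}a_t(u)Y_t,\qquad a_t(u)=\sqrt n\int_{(t-1)/n}^{t/n}u(x)\,dx .
\]
Then $\sum_ta_t(u)^2\le\|u\|_2^2$. If $\int u=0$, then
\begin{equation}\label{eq:mean}
\E S_n(u)=\sqrt n\,\Delta_n\int_{k^*/n}^\infty u(x)\,dx ,
\end{equation}
with $\Delta_n=0$ under $H_0$.

\paragraph{Orthonormal contrasts.}
Let $\psi$ be the continuous odd function that vanishes outside $[-1,1]$, is linear between consecutive multiples of $1/4$, and has
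\[
\big(\psi(\tfrac14),\psi(\tfrac12),\psi(\tfrac34)\big)=\tfrac{\sqrt3}{8}\,(3,6,-5).
\]
Put $\Psi(x)=\int_x^\infty\psi$. For $\lambda=(j,i)\in\Z^2$, set
\[
h_\lambda=4^j,\qquad\psi_\lambda(x)=h_\lambda^{-1/2}\psi(x/h_\lambda-i),\qquad s_\lambda=(i+1)h_\lambda,\qquad\tau_\lambda=(i+2)h_\lambda .
\]

\begin{lemma}\label{lem:wave}
The functions $\psi_\lambda$, $\lambda\in\Z^2$, are orthonormal in $L^2(\R)$ and integrate to zero. Moreover, $|\Psi(x)|\ge1/10$ whenever $|x|\in[0,\frac14]\cup[\frac12,\frac34]$. In particular, for each $y\in\R$ there is an integer $i$ with $|y-i|\le3/4$ and $|\Psi(y-i)|\ge1/10$.
\end{lemma}

Thus a step at any location is seen at every scale. Haar functions would not suffice, because they miss steps at the endpoints of their supports.

Let $\Lambda=\{(j,i):i\ge2,\ i4^j\ge1/4\}$. Divide $\Lambda$ into \emph{classes} according to $p=\lfloor\log_2i\rfloor$ and the parity of $i$. Since $2^{p+1}\le4(2^p-1)$, the supports of the $\psi_\lambda$ in one class have disjoint interiors, and they move to the right as $j$ increases. We order each class from left to right. Let $\cP_\lambda$ be the set of predecessors of $\lambda$ in its class, and put
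\[
\nu_\lambda=|\cP_\lambda|,\qquad\Lambda_\infty=\{(j,i)\in\Lambda:i4^j\ge1\}.
\]
The indices in $\Lambda_\infty$ are the ones to be tested. The others involve only the historical sample. At sample size $n$, we discard the scales that the data do not resolve:
\[
\cP_{n,\lambda}=\{\kappa\in\cP_\lambda:nh_\kappa\ge2\},\qquad\nu_{n,\lambda}=|\cP_{n,\lambda}|,\qquad\Lambda_n=\{\lambda\in\Lambda_\infty:nh_\lambda\ge8\}.
\]
A class has $2^{p-1}$ members at each level $j$ with $2^p4^j\ge1/4$, and none at the other levels. For $\lambda=(j,i)\in\Lambda_n$, we have $2^p4^j\ge1$, so $\cP_{n,\lambda}$ contains all members at level $j-1$. Hence
\begin{equation}\label{eq:nu}
2^{p-1}\le\nu_{n,\lambda}\le\nu_\lambda\le\frac i2\{2+\log_4(ih_\lambda)\}.
\end{equation}

\paragraph{Projection and self-normalization.}
Fix a boundary function $g:[1,\infty)\to(0,\infty)$, for instance
\begin{equation}\label{eq:g}
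g(x)=\log(ex)\,\log\log(e^ex).
\end{equation}
For $\lambda\in\Lambda_\infty$, the function
\[
\chi_\lambda=h_\lambda^{-1/2}\Big\{\id_{(s_\lambda,\tau_\lambda]}-\frac{h_\lambda}{s_\lambda}\id_{(0,s_\lambda]}\Big\}
\]
compares the block that follows the support of $\psi_\lambda$ with the whole past. Let $\psi_\circ=\psi_{(-1,1)}$, which is supported on $[0,1/2]$ and whose index is not in $\Lambda$. Write $\xi_{n,\kappa}=S_n(\psi_\kappa)$. For $\lambda\in\Lambda_n$, define the direction, the self-normalizer and the ratio
\begin{equation}\label{eq:ratio}
\begin{gathered}
V_{n,\lambda}=S_n(\psi_\circ)+\frac{S_n(\chi_\lambda)}{g(\nu_{n,\lambda})},\qquad
W_{n,\lambda}=\frac1{\nu_{n,\lambda}}\sum_{\kappa\in\cP_{n,\lambda}}\li V_{n,\lambda},\xi_{n,\kappa}\ri^2,\\
R_{n,\lambda}=\frac{\li V_{n,\lambda},\xi_{n,\lambda}\ri}{\sqrt{W_{n,\lambda}}},
\end{gathered}
\end{equation}
with $0/0=0$ and $|x/0|=\infty$ for $x\neq0$. The ratio is available at time $\lceil n\tau_\lambda\rceil$. Our monitoring statistic is
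\[
\Gamma_n(k)=\max\Big\{\frac{|R_{n,\lambda}|}{g(\nu_{n,\lambda})}:\lambda\in\Lambda_n,\ n\tau_\lambda\le k\Big\},\qquad\Gamma_{n,T}=\Gamma_n(\lceil Tn\rceil),
\]
where an empty maximum is zero.

\paragraph{Role of the two terms in the direction.}
After a detectable change, the second term of $V_{n,\lambda}$ dominates and turns the direction toward $\Delta_n$. Under $H_0$, the first term dominates when $\nu_{n,\lambda}$ is large. This keeps the many self-normalizers at short scales and late times away from zero simultaneously.

\subsection{Asymptotic Properties under the Null and Alternative}

\begin{assumption}\label{as:mix}
The process $\{X_t^{(1)}\}$ is strictly stationary and $\rho$-mixing, and $P_1$ is not a point mass.
\end{assumption}

\begin{assumption}\label{as:g}
The function $g$ is nondecreasing, and $g(x)/\log x\to\infty$ as $x\to\infty$.
\end{assumption}

Assumption~\ref{as:mix} is implied by Assumption~1 of ZKS. The latter also requires a summability condition on the pairwise strong mixing coefficients, and $\li Q\mu_1,\mu_1\ri>0$. This positivity fails, for example, for the uniform law on a sphere, where $\li\mu_1,\Phi(x)\ri$ is constant in $x$. The function $g$ depends neither on $n$ nor on the strength of the dependence, and (\ref{eq:g}) is always admissible.

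For a positive trace class operator $Q$, let $B_Q(u)$, $u\in L^2[0,\infty)$, be the Wiener integrals with respect to an $\bH$-valued Brownian motion with covariance $Q$. They are centered and jointly Gaussian, and the cross-covariance of $B_Q(u)$ and $B_Q(u')$ is $(\int uu')\,Q$. Put $S_n^0(u)=\sum_ta_t(u)\{\Phi(X_t^{(1)})-\mu_1\}$.

\begin{lemma}\label{lem:clt}
Under Assumption~\ref{as:mix}, there is a positive trace class operator $Q$ such that $S_n^0(u)\stackrel d\to B_Q(u)$, jointly for any finitely many $u$ with bounded support. Moreover, $Q\ne0$.
\end{lemma}

The convergence is routine. The point of the lemma is that $Q\neq0$, which is all that we need, holds automatically.

For $\lambda\in\Lambda_\infty$, define $\xi_\kappa,V_\lambda,W_\lambda,R_\lambda$ as in (\ref{eq:ratio}), with $B_Q,\cP_\lambda,\nu_\lambda$ in place of $S_n,\cP_{n,\lambda},\nu_{n,\lambda}$. Although these ratios share their data and use different random directions, their joint law is as simple as possible.

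\begin{theorem}\label{th:indep}
For every positive trace class operator $Q\ne0$, the variables $R_\lambda$, $\lambda\in\Lambda_\infty$, are independent, and $R_\lambda\stackrel d=t_{\nu_\lambda}$.
\end{theorem}

For $\tau\in(1,\infty]$ and $x>0$, let
\[
F_\tau(x)=\prod_{\lambda\in\Lambda_\infty:\,\tau_\lambda\le\tau}P\{|t_{\nu_\lambda}|\le x\,g(\nu_\lambda)\}.
\]

\begin{theorem}\label{th:null}
Suppose Assumptions~\ref{as:mix} and~\ref{as:g} hold. Under $H_0$,
\[
\Gamma_{n,T}\stackrel d\longrightarrow\Gamma_T:=\sup_{\lambda\in\Lambda_\infty:\,\tau_\lambda\le T}\frac{|R_\lambda|}{g(\nu_\lambda)} .
\]
The limit is finite and has distribution function $F_T$, which is continuous and strictly increasing on $(0,\infty)$, with $F_T(0+)=0$.
\end{theorem}

For $\gamma\in(0,1)$, let $q_\gamma$ solve $F_T(q_\gamma)=1-\gamma$, and stop at $\hat k_n=\min\{k:\Gamma_n(k)>q_\gamma\}$. The false alarm probability then tends to $\gamma$. Applying the theorem with a shorter horizon gives the limit law of the alarm time as well: $P(\hat k_n\le\lceil\tau n\rceil)\to1-F_\tau(q_\gamma)$ for $1<\tau\le T$.

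For consistency, we require of the post-change data only that
\begin{equation}\label{eq:post}
\E\Big\|\sum_{t>k^*}a_t(Y_t-\mu_1-\Delta_n)\Big\|^2\le C\sum_ta_t^2
\end{equation}
for all finitely supported real sequences $(a_t)$. For limit distributions, we use the \emph{mixture alternatives} of ZKS. Here $k^*=\lfloor r_0n\rfloor$, the process $\{(X_t^{(1)},X_t^A)\}$ is stationary and $\rho$-mixing, and $\Delta_\mu=\E\Phi(X_t^A)-\mu_1\ne0$. For $t>k^*$, we observe $X_t^A$ if $\beta_t=1$ and $X_t^{(1)}$ otherwise, where the $\beta_t$ are i.i.d.\ Bernoulli$(\pi_n)$ and independent of that process. Then $\Delta_n=\pi_n\Delta_\mu$, and (\ref{eq:post}) holds by (F2) and Lemma~\ref{lem:ineq}.

For $\delta\in\bH$, let $\Gamma_T(\delta)$ be defined as $\Gamma_T$, with $B_Q(u)+\delta\int_{r_0}^\infty u$ in place of $B_Q(u)$.

\begin{theorem}\label{th:power}
Suppose Assumptions~\ref{as:mix} and~\ref{as:g} and condition (\ref{eq:post}) hold. In (a) and (b), let $k^*=\lfloor r_0n\rfloor$ with $r_0\in(1,T)$ fixed.
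\begin{enumerate}
\item[(a)] If $\sqrt n\|\Delta_n\|\to\infty$, then $\Gamma_{n,T}\stackrel p\to\infty$. The direction of $\Delta_n$ may vary arbitrarily with $n$.
\item[(b)] Under a mixture alternative with $\sqrt n\Delta_n\to\delta\in\bH$, we have $\Gamma_{n,T}\stackrel d\to\Gamma_T(\delta)$. If $\delta\ne0$, then
\[
P\{\Gamma_T(\delta)\le q_\gamma\}\le C_0\,\frac{\|Q\|_\HS}{\|\delta\|^2},
\]
where $C_0$ depends only on $r_0$, $T$, $\gamma$ and $g$.
\item[(c)] Let $k^*\ge n$ and $1\le b_n\le k^*$ be integer sequences with $k^*+b_n\le Tn$, and put $C_T=15T\log(eT)$. If $\sqrt{b_n}\|\Delta_n\|/g(C_Tn/b_n)\to\infty$, then $P(\hat k_n\le k^*+b_n)\to1$.
\end{enumerate}
\end{theorem}

In the setting of Theorem~3 of ZKS, where $\pi_n=n^{-\alpha}$, we obtain
\[
\Gamma_{n,T}\stackrel p\to\infty\ \ (\alpha<\tfrac12),\qquad
\Gamma_{n,T}\stackrel d\to\Gamma_T(\Delta_\mu)\ \ (\alpha=\tfrac12),\qquad
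\Gamma_{n,T}\stackrel d\to\Gamma_T\ \ (\alpha>\tfrac12),
\]
whether or not $\li\mu_1,\Delta_\mu\ri=0$. The norm $\|Q\|_\HS$ in (b) can be much smaller than the trace of $Q$. It appears for the same reason as for the cross statistics of \citet{kim}: the numerator is an inner product of two independent vectors. In (c), an alarm before the change has probability at most $\gamma+o(1)$, by Theorem~\ref{th:null}.

\subsection{Recursive Computation}\label{sec:rec}

Let $K_{st}=f\{d(X_s,X_t)\}$ and $U(y)=\int_0^yY_{\lceil x\rceil}\,dx$. Then
\[
S_n(\chi_\lambda)=(nh_\lambda)^{-1/2}\{U(n\tau_\lambda)-(1+h_\lambda/s_\lambda)U(ns_\lambda)\}.
\]

\paragraph{Update.}
At time $k$, we keep the scores $z_t^{(k)}=\sum_{s\le k}K_{st}$ and $\li S_n(\psi_\circ),Y_t\ri=\sum_sa_s(\psi_\circ)K_{st}$ for $t\le k$. They are updated in $O(k)$ operations when an observation arrives. For $\lceil y\rceil=k$, we have $\li U(y),Y_t\ri=z_t^{(k)}-(k-y)K_{kt}$.

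\paragraph{Evaluation.}
At time $\lceil ns_\lambda\rceil$, we compute and store $\li U(ns_\lambda),\xi_{n,\kappa}\ri$ for $\kappa\in\cP_{n,\lambda}\cup\{\lambda\}$. At time $\lceil n\tau_\lambda\rceil$, we compute the corresponding products with $U(n\tau_\lambda)$ and $S_n(\psi_\circ)$, which gives $R_{n,\lambda}$. Both steps cost $O(k)$, because the supports within a class do not overlap.

A level with $H=nh_\lambda$ contributes at most $k/H$ ratios by time $k$. At most one of them is pending at any time, and it needs $O\{(k/H)\log H\}$ stored numbers. Summing over the levels, the closed-end procedure takes $O(n^2)$ operations and $O(n)$ memory in addition to the data.

\subsection{Optimality}

The next theorem shows that parts (b) and (c) of Theorem~\ref{th:power} give the right orders. It applies to all procedures, including those that know the pre-change law.

\begin{theorem}\label{th:lower}
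\begin{enumerate}
\item[(a)] Let the $X_t^{(1)}$ be i.i.d.\ with any law $P_1$ that is not a point mass. Let $r_0\in(1,T)$ and $\varepsilon>0$. There are finitely many mixture alternatives, each with $\sqrt n\Delta_n$ constant for large $n$ and $n\|\Delta_n\|^2\ge\varepsilon\|Q\|_\HS/2$, with the following property. For every procedure with false alarm probability at most $\gamma+o(1)$, the smallest power against these alternatives is at most
\[
\gamma+\tfrac12\big\{e^{\varepsilon^2(T-r_0)^2/2}-1\big\}^{1/2}+o(1).
\]
\item[(b)] Suppose $\X$ has at least two points. Let the positive integers $b_n$ and the numbers $\epsilon_n\in(0,1]$ satisfy
\[
b_n/n\to0,\qquad\sqrt{b_n}\,\epsilon_n=o\{\log(n/b_n)\}.
\]
There are a pre-change process satisfying Assumption~\ref{as:mix}, and post-change processes satisfying (\ref{eq:post}) with $\|\Delta_n\|\ge c\,\epsilon_n$, such that all stopping times $\tilde k_n$ satisfy
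\[
\liminf_{n\to\infty}\ \min_{n\le k^*\le Tn-b_n}P_{k^*}(k^*<\tilde k_n\le k^*+b_n)=0 .
\]
Here $P_{k^*}$ is the law of the data when the change occurs at $k^*$.
\end{enumerate}
\end{theorem}

To compare (b) with Theorem~\ref{th:power}(c), take any positive sequence $\omega_n\to\infty$ and put $g(x)=\log(ex)\inf_{n\ge x/C_T}\omega_n^{1/2}$. This $g$ satisfies Assumption~\ref{as:g}. For all sequences $b_n\le n$ and $n\le k^*\le Tn-b_n$, the resulting procedure stops by time $k^*+b_n$ with probability tending to one as soon as
\[
\sqrt{b_n}\|\Delta_n\|\ge\omega_n\log(en/b_n).
\]
The minimax boundary is therefore $\sqrt{b_n}\|\Delta_n\|\asymp\log(en/b_n)$. For a fixed change, this is a delay of order $\log^2n$.

\begin{remark}\label{rem:log}
\citet{twin} obtain delays of order $\log n$ when the partial sums are sub-Gaussian. Theorem~\ref{th:lower}(b) shows that $\rho$-mixing does not allow this, even for binary data. If $b_n\le n^{1/10}$, the pre-change process can also be chosen to satisfy the two additional conditions of ZKS. We verify this at the end of the proof.
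\end{remark}

\section{Open-End Monitoring}\label{sec:open}

No further discounting is needed for an unbounded horizon, since $\nu_\lambda$ already grows with time within each class. Put $\Gamma_{n,\infty}=\sup_k\Gamma_n(k)$. The recursion of Section~\ref{sec:rec} is unchanged.

\begin{theorem}\label{th:opennull}
Under Assumptions~\ref{as:mix} and~\ref{as:g}, Theorem~\ref{th:null} and Theorem~\ref{th:power}(b) remain true for $T=\infty$.
\end{theorem}

The next result puts no upper bound on the change location. It thus covers the regime $k^*/n\to\infty$ raised in the conclusion of ZKS.

\begin{theorem}\label{th:openpower}
Suppose Assumptions~\ref{as:mix} and~\ref{as:g} and condition (\ref{eq:post}) hold. Let $k^*\ge n$ and $1\le b_n\le k^*$ be any integer sequences. If
\[
\frac{\sqrt{b_n}\,\|\Delta_n\|}{g\{15(k^*/b_n)\log(ek^*/n)\}}\to\infty,
\]
then $\Gamma_n(k^*+b_n)\stackrel p\to\infty$.
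\end{theorem}

Take $g$ as in (\ref{eq:g}). A fixed change is then detected with delay $O_p\{(\log k^*\log\log k^*)^2\}$, however late it occurs. With $b_n=k^*$ and $k^*/n\to\infty$, the procedure is consistent when
\[
\sqrt{k^*}\,\|\Delta_n\|\gg\log\log(k^*/n)\,\log\log\log(k^*/n).
\]
Late changes may therefore be much smaller than $n^{-1/2}$. The corresponding conditions of \citet{twin} and \citet{bht}, obtained under different dependence assumptions, have a power of $\log(k^*/n)$ on the right-hand side.

\section{Conclusion}\label{sec:concl}

Updating the self-normalizer along orthonormal contrasts makes sample splitting pivotal in sequential monitoring. This gives exact asymptotic level and the optimal root-$n$ boundary in every direction, for every nonconstant stationary $\rho$-mixing pre-change series.

Our optimality statements concern orders of magnitude. We have not optimized $\psi$ or $g$, and we have not studied finite-sample behavior. For changes well aligned with $\mu_1$, the ZKS statistic may have higher local power, and the two procedures can be run together by splitting the level. Two theoretical questions remain open. One is whether a single pivotal procedure can dispense with the slowly growing factor $g(x)/\log x$ in the delay. This factor does not affect the root-$n$ boundary. The other is the exact power of the iterated logarithm needed for very late changes.

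\appendix
\section{Supplementary Material: Proofs}

Except in the proof of Lemma~\ref{lem:ineq}, $m$ denotes a fixed integer with $\rho(m)\le1/2$. Under mixture alternatives, (F2) allows us to choose it independently of $n$.

\subsection{Proofs of Lemmas~\ref{lem:ineq}--\ref{lem:clt}}

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
Splitting the indices into residue classes modulo $m$ and using convexity reduces both parts to $m=1$. Let $M=\sum_t\varepsilon_tZ_t$, where the $\varepsilon_t$ are independent random signs, independent of $(Z_t)$. Given $\varepsilon=(\varepsilon_t)$, the vectors $S+M$ and $S-M$ depend on disjoint sets of indices.

(a) Condition on $\varepsilon$, apply the correlation bound to each coordinate in an orthonormal basis, and sum. After averaging over $\varepsilon$, we get
\[
\big|\E\|S\|^2-\E\|M\|^2\big|=|\E\li S+M,S-M\ri|\le\tfrac14\big(\E\|S+M\|^2+\E\|S-M\|^2\big).
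\]
The right side equals $\frac12(\E\|S\|^2+\E\|M\|^2)$, and $\E\|M\|^2=\sum_t\E\|Z_t\|^2$. This gives both bounds.

(b) Let $J=\E e^{\|S\|/4}$, which is finite, and let $G_\pm=(e^{\|S\pm M\|/8}-e^{5/8})_+$. By (a), $\E(\|S\pm M\|^2\mid\varepsilon)\le12$, so $P(G_\pm>0\mid\varepsilon)\le12/25<1/2$. The Cauchy--Schwarz inequality then gives $\var(G_\pm\mid\varepsilon)\ge\frac12\E(G_\pm^2\mid\varepsilon)$. The correlation bound gives
\[
\E\{(G_+-G_-)^2\mid\varepsilon\}\ge\tfrac12\{\var(G_+\mid\varepsilon)+\var(G_-\mid\varepsilon)\}.
\]
Since $G_+$ and $G_-$ have the same law, $\E G_+^2\le2\E(G_+-G_-)^2$. By the triangle inequality,
\[
(G_+-G_-)^2\le2e^{\|S\|/4}\{\cosh(\|M\|/4)-1\}.
\]
Given $(Z_t)$, each even moment of $\|M\|$ is at most the same moment of $\sum_t\varepsilon_t\|Z_t\|$. Indeed, products of signs have nonnegative expectation, and $|\li Z_s,Z_t\ri|\le\|Z_s\|\|Z_t\|$. Hence the conditional mean of $\cosh(\|M\|/4)$ is at most $\prod_t\cosh(\|Z_t\|/4)\le e^{1/32}$, and $\E G_+^2\le4(e^{1/32}-1)J$. By Jensen's inequality,
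\[
J\le\E e^{\|S+M\|/4}\le2\E G_+^2+2e^{5/4}\le0.26J+7 .
\]
Thus $J\le10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wave}]
Suppose $u$ and $w$ vanish at $0$ and $1$, and interpolate linearly the values $u_l,w_l$ at the points $l/4$. Then
\[
\int_0^1uw=\frac1{24}\sum_{l=1}^3u_l(w_{l-1}+4w_l+w_{l+1}),\qquad\int_0^1xu(x)\,dx=\frac1{16}\sum_{l=1}^3lu_l .
\]
For $(w_1,w_2,w_3)=(3,6,-5)$, the three brackets equal $18$, $22$ and $-14$. Therefore
\[
\int_0^1\psi^2=\frac3{64}\cdot\frac{256}{24}=\frac12,\qquad\int_0^1\psi(x)\psi(1-x)\,dx=0,\qquad\int_0^1x\psi(x)\,dx=0 .
\]
The first two identities and oddness show that the integer translates of $\psi$ are orthonormal. The third identity and oddness show that $\psi$ is orthogonal to $1$, $x$ and $|x|$. Its integer translates are therefore orthogonal to every continuous function that is linear between integers, and in particular to all $\psi_{(j,i)}$ with $j\ge1$. Rescaling gives orthonormality of the whole family.

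The function $\Psi$ is even, and its values at $0,\frac14,\frac12,\frac34$ are $\frac{\sqrt3}{32}(4,\frac52,-2,-\frac52)$. It is decreasing on $[0,\frac14]$ and convex on $[\frac12,\frac34]$. Hence $|\Psi|\ge\sqrt3/16>1/10$ on both intervals. Finally, if $y$ is farther than $1/4$ from the nearest integer, its distance to the other neighboring integer lies in $[\frac12,\frac34]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
We drop the superscript $(1)$. For $w\in L^2(P_1)$, the limit
\[
\sigma^2(w)=\lim_{N\to\infty}N^{-1}\var\sum_{t=1}^Nw(X_t)
\]
exists by (F1). It is a quadratic form, and $\sigma^2(w)\le3m\var w(X_1)$ by Lemma~\ref{lem:ineq}(a). Define $Q$ by $\li Qv,v\ri=\sigma^2(\li v,\Phi\ri)$. It is dominated by $3m$ times the covariance operator of $Y_1$, so it is of trace class.

Let $u_1,\dots,u_q$ be step functions and $v_1,\dots,v_q\in\bH$, and fix an integer $m'$. Up to $O(n^{-1/2})$, the sum $\sum_l\li v_l,S_n^0(u_l)\ri$ consists of finitely many normalized scalar block sums, over blocks at distance at least $m'$. Each is asymptotically normal by (F1). Their joint characteristic function differs from the product of the marginal ones by $O\{\rho(m')\}$. Letting $n\to\infty$ and then $m'\to\infty$ proves the convergence for step functions and finite-dimensional projections. For every orthogonal projection $\Pi$, Lemma~\ref{lem:ineq}(a) gives
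\[
\E\|\Pi S_n^0(u)\|^2\le3m\|u\|_2^2\,\E\|\Pi(Y_1-\mu_1)\|^2 .
\]
Approximation therefore removes both restrictions.

Now suppose $Q=0$. The functions $\li v,\Phi\ri$ are dense in $L^2(P_1)$. Indeed, if $w$ is orthogonal to all of them, then $\int\Phi w\,dP_1=0$, and $w=0$ by (\ref{eq:embed}). Hence $\sigma^2$ vanishes on $L^2(P_1)$. Since $P_1$ is not a point mass, there is a Borel set $A$ with $a=P_1(A)\in(0,1)$. We show that $\sigma^2(\id_A)=0$ is impossible, by joining a blocking argument \citep[cf.][]{peligrad} to the eigenvalue criterion for bounded remainder sets \citep[cf.][]{halasz}.

Put $L_N=\sum_{t=1}^N\{\id_A(X_t)-a\}$. Split $L_{q(N+m)}$ into $q$ blocks of length $N$ and $q$ gaps of length $m$. Apply the lower bound of Lemma~\ref{lem:ineq}(a) to the block sums and the upper bound to the gaps. This gives
\[
(q\E L_N^2/3)^{1/2}\le(\E L_{q(N+m)}^2)^{1/2}+(3m^2q)^{1/2}.
\]
If $\sigma^2(\id_A)=0$, letting $q\to\infty$ yields $\E L_N^2\le9m^2$ for all $N$.

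Work on the sequence space, with shift $\vartheta$. A weak $L^2$ limit point $w$ of the Ces\`aro means of $(L_N)$ satisfies $w-w\circ\vartheta=\id_A(X_1)-a$. Thus $G=e^{2\pi\mathrm iw}$ satisfies $G\circ\vartheta=e^{2\pi\mathrm ia}G$. It follows that $\E G=0$ and $|\E\{(G\circ\vartheta^N)\bar G\}|=1$ for all $N$. But $\rho$-mixing forces this covariance to tend to zero, as one sees by approximating $G$ with functions of finitely many coordinates. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:indep}}

Let $I\subset\Lambda_\infty$ be finite. Choose $\lambda\in I$ with the smallest $s_\lambda$, and put $J=\cP_\lambda\cup\{\lambda\}$. For $\kappa\in J$ and $\lambda'\in I$, the function $\chi_{\lambda'}$ is constant on the support of $\psi_\kappa$, so the two are orthogonal. Together with Lemma~\ref{lem:wave}, this shows that $\Xi=(\xi_\kappa)_{\kappa\in J}$ consists of i.i.d.\ $\N(0,Q)$ elements and is independent of
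\[
\big((V_{\lambda'})_{\lambda'\in I},\ (\xi_\kappa)_{\kappa\in\Lambda\setminus J}\big).
\]
Let $O$ be an independent Haar distributed orthogonal matrix of order $|J|=\nu_\lambda+1$. Replacing $\Xi$ by $O\Xi$, with the displayed variables kept fixed, does not change the joint law.

This replacement leaves the value of $R_{\lambda'}$ unchanged for each $\lambda'\in I\setminus\{\lambda\}$. If $\lambda'$ is in another class, then $R_{\lambda'}$ does not involve $\Xi$. If it is in the same class, then $J\subset\cP_{\lambda'}$. In that case $\Xi$ enters only through $\sum_{\kappa\in J}\li V_{\lambda'},\xi_\kappa\ri^2$, which is invariant.

On the other hand, the vector $z=(\li V_\lambda,\xi_\kappa\ri)_{\kappa\in J}$ is replaced by $Oz$. The covariance of $V_\lambda$ is a positive multiple of $Q\neq0$, so $\li QV_\lambda,V_\lambda\ri>0$ and $z\ne0$ almost surely. Conditionally on all the original variables, $Oz/\|z\|$ is uniform on the unit sphere of $\R^{\nu_\lambda+1}$. The new value of $R_\lambda$ is one coordinate of this vector divided by the root mean square of the others, so its conditional law is that of $t_{\nu_\lambda}$.

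Thus $R_\lambda\stackrel d=t_{\nu_\lambda}$, and $R_\lambda$ is independent of $(R_{\lambda'})_{\lambda'\in I\setminus\{\lambda\}}$. Induction on $|I|$ completes the proof. \qed

\subsection{Control of Short Scales and Late Times}

\begin{lemma}\label{lem:var}
Under Assumption~\ref{as:mix}, the function
\[
\sigma_*(v)=\inf\big\{(\var\li v,S_n^0(\psi_\lambda)\ri)^{1/2}:n\ge1,\ \lambda\in\Lambda,\ nh_\lambda\ge2\big\}
\]
is Lipschitz on $\bH$, and $\sigma_*(v)>0$ whenever $\li Qv,v\ri>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ineq}(a), $\sigma_*$ is an infimum of seminorms bounded by $C\|v\|$, so it is Lipschitz. Let $\lambda=(j,i)$ and $H=nh_\lambda\ge2$. The weights are
\[
a_t=H^{-1/2}\int_{t-1}^t\psi(y/H-i)\,dy ,
\]
and at most $3H$ of them are nonzero. There is an integer $k$ with $|k/H-i|\le1/4$, and Lemma~\ref{lem:wave} gives $|\sum_{t>k}a_t|\ge\sqrt H/10$. Hence $\sum_ta_t^2\ge1/300$. Since $\psi$ is Lipschitz, $\sum_t(a_t-a_{t-1})^2\le CH^{-2}$.

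Let $\li Qv,v\ri>0$. By (F1), the spectral density of $\li v,\Phi(X^{(1)}_t)\ri$ is at least some $c_v>0$ on an interval $[-x_0,x_0]$. The variance in question is then at least $c_v\int_{-x_0}^{x_0}|\hat a|^2$, where $\hat a(x)=\sum_ta_te^{\mathrm itx}$. Parseval's identity, applied to $(a_t)$ and to its differences, gives
\[
\int_{-\pi}^\pi|\hat a|^2\ge\frac{2\pi}{300},\qquad\int_{x_0<|x|\le\pi}|\hat a|^2\le\frac C{(Hx_0)^2}.
\]
This yields a positive lower bound for all $H$ above some $H_0$. For $H\le H_0$, $|\hat a|$ is the modulus of a trigonometric polynomial of bounded degree. On the finite-dimensional space of such polynomials, the norms of $L^2[-x_0,x_0]$ and $L^2[-\pi,\pi]$ are equivalent. This yields a positive lower bound again.
\end{proof}

Under a mixture alternative, write $Z^{(1)}_t$ and $Z_t^A$ for the centered versions of $\Phi(X_t^{(1)})$ and $\Phi(X_t^A)$. For $t>k^*$,
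\[
Y_t-\E Y_t-Z_t^{(1)}=\pi_n(Z_t^A-Z_t^{(1)})+(\beta_t-\pi_n)\{\Phi(X_t^A)-\Phi(X_t^{(1)})\}.
\]
This has second moment $O(\pi_n)$. By (F2) and Lemma~\ref{lem:ineq}(a),
\begin{equation}\label{eq:couple}
\E\|S_n(u)-\E S_n(u)-S_n^0(u)\|^2\le C\pi_n\|u\|_2^2 .
\end{equation}
We treat $H_0$ as the case $\pi_n=0$.

\begin{lemma}\label{lem:tail}
Suppose Assumptions~\ref{as:mix} and~\ref{as:g} hold. Under $H_0$, or under a mixture alternative with $\pi_n=O(n^{-1/2})$, we have for every $x>0$
\[
\lim_{K\to\infty}\limsup_{n\to\infty}P\Big\{\sup_{\lambda\in\Lambda_n:\,\nu_{n,\lambda}>K}\frac{|R_{n,\lambda}|}{g(\nu_{n,\lambda})}>x\Big\}=0 .
\]
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$.

\emph{Step 1: the contrasts.} If $\int u=0$, then $|\int_{k^*/n}^\infty u|=|\int_0^{k^*/n}u|\le\sqrt{r_0}\|u\|_2$. Since $\|\chi_\lambda\|_2^2\le2$, (\ref{eq:mean}) shows that the means of $\xi_{n,\kappa}$ and $S_n(\chi_\lambda)$ are uniformly bounded. Lemma~\ref{lem:ineq}(b) now gives
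\begin{equation}\label{eq:exp}
\E e^{c\|\xi_{n,\kappa}\|}+\E e^{c\|S_n(\chi_\lambda)\|}\le C
\end{equation}
for all $n$, $\kappa\in\Lambda$ and $\lambda\in\Lambda_n$. Each class contains at most one $\lambda\in\Lambda_n$ with $\nu_{n,\lambda}=\nu$. By (\ref{eq:nu}), there are thus at most $2(1+\log_2\nu)$ such indices in total. Therefore the event
\begin{equation}\label{eq:good1}
\max\{\|\xi_{n,\lambda}\|,\|S_n(\chi_\lambda)\|\}\le\epsilon g(\nu_{n,\lambda})\quad\text{for all $\lambda\in\Lambda_n$ with $\nu_{n,\lambda}>K$}
\end{equation}
fails with probability at most $C\sum_{\nu>K}(1+\log_2\nu)e^{-c\epsilon g(\nu)}$. By Assumption~\ref{as:g}, this tends to zero as $K\to\infty$.

\emph{Step 2: their empirical second moments.} In a given class, list the members with $nh_\kappa\ge2$ from left to right. Let $\hat Q_l$ be the average of $\xi_{n,\kappa}\otimes\xi_{n,\kappa}$ over the first $2^l$ of them. Each support has length at least $4/n$. Members whose positions in the list differ by more than $m$ therefore use observations at distance at least $m$. Apply Lemma~\ref{lem:ineq}(a) in the space of Hilbert--Schmidt operators, and bound the fourth moments by (\ref{eq:exp}). This gives $\E\|\hat Q_l-\E\hat Q_l\|_\HS^2\le C2^{-l}$. Hence the event
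\begin{equation}\label{eq:good2}
\|\hat Q_l-\E\hat Q_l\|_\HS\le\epsilon\quad\text{for all $l$ with $2^{l+1}>K$ and all classes with $p\le l+1$}
\end{equation}
fails with probability at most $C\epsilon^{-2}\sum_{l:\,2^{l+1}>K}(l+1)2^{-l}$. This also tends to zero as $K\to\infty$. Moreover, (\ref{eq:couple}) gives, for every $v\in\bH$,
\begin{equation}\label{eq:lowmean}
\li(\E\hat Q_l)v,v\ri\ge\{\sigma_*(v)-C\sqrt{\pi_n}\|v\|\}_+^2 .
\end{equation}

\emph{Step 3: the self-normalizers.} Put $A_n=S_n(\psi_\circ)$, which uses only historical data. By Lemma~\ref{lem:clt}, $A_n\stackrel d\to\N(0,Q)$ with $Q\ne0$. By Lemma~\ref{lem:var}, we can choose $L$ large and $\eta>0$ small so that
\begin{equation}\label{eq:good3}
\|A_n\|\le L,\qquad\sigma_*(A_n)\ge\eta
\end{equation}
holds, for all large $n$, with probability as close to one as we wish. This choice does not depend on $\epsilon$ or $K$.

Suppose (\ref{eq:good1}), (\ref{eq:good2}) and (\ref{eq:good3}) hold. Let $\nu_{n,\lambda}>K$ and $V=V_{n,\lambda}$. Then $\|V-A_n\|\le\epsilon$, so $\|V\|\le L+1$ and $\sigma_*(V)\ge\eta-C\epsilon$. Choose $l$ with $2^l\le\nu_{n,\lambda}<2^{l+1}$. By (\ref{eq:nu}), the class of $\lambda$ has $p\le l+1$. Since (\ref{eq:lowmean}) holds for all $v$ at once,
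\[
2W_{n,\lambda}\ge\li\hat Q_lV,V\ri\ge\{\eta-C\epsilon-C\sqrt{\pi_n}(L+1)\}_+^2-\epsilon(L+1)^2 .
\]
For small $\epsilon$ and large $n$, the right side is at least $\eta^2/2$. Then $|R_{n,\lambda}|/g(\nu_{n,\lambda})\le2(L+1)\epsilon/\eta$, which is below $x$ for small $\epsilon$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:null}, \ref{th:power}, \ref{th:opennull} and~\ref{th:openpower}}

\begin{proof}[The limit laws in Theorems~\ref{th:null}, \ref{th:power}(b) and~\ref{th:opennull}]
Let $T\in(1,\infty]$, and set $\delta=0$ under $H_0$. By Lemma~\ref{lem:clt}, (\ref{eq:mean}) and (\ref{eq:couple}),
\[
S_n(u)\stackrel d\to B_Q(u)+\delta\int_{r_0}^\infty u ,
\]
jointly for finitely many $u$ with bounded support and integral zero.

Fix $K$. By (\ref{eq:nu}), only finitely many classes contain an index with $\nu_{n,\lambda}\le K$. For large $n$, no member of these classes is discarded. So, for large $n$, the indices with $\nu_{n,\lambda}\le K$ that enter $\Gamma_{n,T}$ form the fixed finite set $\{\lambda\in\Lambda_\infty:\nu_\lambda\le K,\ \tau_\lambda\le T\}$. Each limiting self-normalizer is positive almost surely, because $V_\lambda$ is independent of $(\xi_\kappa)_{\kappa\in\cP_\lambda}$ and $\li QV_\lambda,V_\lambda\ri>0$. By the continuous mapping theorem, the ratios with these indices converge jointly.

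By the portmanteau theorem, the bound of Lemma~\ref{lem:tail} passes to the limiting ratios. Thus $\Gamma_T(\delta)$ is finite almost surely. Letting $n\to\infty$ and then $K\to\infty$, and using Lemma~\ref{lem:tail}, gives $\Gamma_{n,T}\stackrel d\to\Gamma_T(\delta)$.

For $\delta=0$, Theorem~\ref{th:indep} identifies the distribution function as $F_T$. Separating the event that the chi-square variable in $t_\nu$ is below $\nu/4$ gives $P(|t_\nu|>y)\le e^{-c\nu}+2e^{-y^2/8}$. With the count in Step~1 above, this shows that $\sum_\lambda P\{|t_{\nu_\lambda}|>xg(\nu_\lambda)\}$ converges, uniformly for $x$ bounded away from zero. The product $F_T$ is therefore positive and continuous. It has at least one factor, and each factor is strictly increasing and tends to zero as $x\downarrow0$.
\end{proof}

For the power statements, we select one index. Let $r\ge1$, and let $h=4^j\le r/3$. Lemma~\ref{lem:wave} with $y=r/h$ provides an integer $i$; put $\lambda=(j,i)$. Then $i\ge2$ and $ih>1-h$. Since either $1/h$ is an integer or $h>1$, it follows that $ih\ge1$. Thus $\lambda\in\Lambda_\infty$. Moreover, $(i-1)h<r<s_\lambda\le2r$ and $\tau_\lambda\le r+3h$. Hence all predecessors of $\lambda$ are supported in $[0,r]$, and
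\begin{equation}\label{eq:signal}
\Big|\int_r^\infty\psi_\lambda\Big|\ge\frac{\sqrt h}{10},\qquad\int_r^\infty\chi_\lambda=\frac{r\sqrt h}{s_\lambda}\ge\frac{\sqrt h}2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:openpower} and Theorem~\ref{th:power}(a), (c)]
Since $\|\Delta_n\|\le2$ and $g\ge g(1)>0$, the hypothesis of Theorem~\ref{th:openpower} forces $b_n\to\infty$. Select $\lambda$ as above, with $r=k^*/n$ and $b_n/12<nh\le b_n/3$. For large $n$, we have $\lambda\in\Lambda_n$ and $n\tau_\lambda\le k^*+b_n$. Also $i\le13k^*/b_n$ and $ih\le5r/4$, so (\ref{eq:nu}) gives
\[
\nu_{n,\lambda}\le15(k^*/b_n)\log(ek^*/n).
\]
Put $z_n=\sqrt{nh}\|\Delta_n\|$, $e_n=\Delta_n/\|\Delta_n\|$ and $g_n=g(\nu_{n,\lambda})$. Then $z_n/g_n\to\infty$.

Splitting $S_n(u)$ at $k^*$ and using Lemma~\ref{lem:ineq}(a) and (\ref{eq:post}) gives $\E\|S_n(u)-\E S_n(u)\|^2\le C\|u\|_2^2$. By (\ref{eq:mean}) and (\ref{eq:signal}),
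\[
\xi_{n,\lambda}=c_nz_ne_n+O_p(1),\qquad V_{n,\lambda}=c_n'(z_n/g_n)e_n+O_p(1),
\]
with $|c_n|\ge1/10$ and $c_n'\ge1/2$. Hence $V_{n,\lambda}/\|V_{n,\lambda}\|=e_n+o_p(1)$, and
\[
|\li V_{n,\lambda},\xi_{n,\lambda}\ri|/\|V_{n,\lambda}\|\ge\{1/10-o_p(1)\}z_n .
\]
The contrasts of the predecessors are centered, so Markov's inequality gives
\[
W_{n,\lambda}/\|V_{n,\lambda}\|^2\le\nu_{n,\lambda}^{-1}\sum_{\kappa\in\cP_{n,\lambda}}\|\xi_{n,\kappa}\|^2=O_p(1).
\]
Thus $|R_{n,\lambda}|/g_n\stackrel p\to\infty$, which proves Theorem~\ref{th:openpower}. Theorem~\ref{th:power}(c) follows because $k^*\le Tn$. For Theorem~\ref{th:power}(a), take $b_n=\min(k^*,\lfloor Tn\rfloor-k^*)$. This is of order $n$, so the argument of $g$ stays bounded.
\end{proof}

\begin{proof}[The power bound in Theorems~\ref{th:power}(b) and~\ref{th:opennull}]
Select $\lambda$ with $r=r_0$ and the largest $h=4^j\le\min(r_0,T-r_0)/3$. In the definition of $\Gamma_T(\delta)$, the elements
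\[
V_\lambda\sim\N(c_1\delta,c_3Q),\qquad\xi_\lambda\sim\N(c_2\delta,Q),\qquad\xi_\kappa\sim\N(0,Q),\quad\kappa\in\cP_\lambda,
\]
are independent. The constants $c_1,c_2,c_3$ depend only on $r_0$, $T$ and $g$, and $c_1c_2\ne0$ by (\ref{eq:signal}). We have $\E\li V_\lambda,\xi_\lambda\ri=c_1c_2\|\delta\|^2$ and
\begin{align*}
\var\li V_\lambda,\xi_\lambda\ri&=c_3\|Q\|_\HS^2+(c_1^2+c_3c_2^2)\li Q\delta,\delta\ri,\\
\E W_\lambda&=c_3\|Q\|_\HS^2+c_1^2\li Q\delta,\delta\ri .
\end{align*}
Taking $C_0\ge1$, we may assume $\|Q\|_\HS\le\|\delta\|^2$. Both right sides are then at most $(c_3+c_1^2+c_3c_2^2)\|Q\|_\HS\|\delta\|^2$. If $\Gamma_T(\delta)\le q_\gamma$, then
\[
|\li V_\lambda,\xi_\lambda\ri|\le\frac{|c_1c_2|\|\delta\|^2}2\qquad\text{or}\qquad\sqrt{W_\lambda}\ge\frac{|c_1c_2|\|\delta\|^2}{2q_\gamma g(\nu_\lambda)} .
\]
Chebyshev's and Markov's inequalities give the stated bound.
\end{proof}

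\subsection{Proof of Theorem~\ref{th:lower}}

\begin{proof}[Proof of part (a)]
We use the random sign prior of \citet{ingster}. Here $Q$ is the covariance operator of $Y_1$. Choose orthonormal eigenvectors $e_1,\dots,e_N$ with eigenvalues $\eta_l>0$ such that $\sum_l\eta_l^2\ge\|Q\|_\HS^2/2$. The functions $w_l=\eta_l^{-1/2}\li\Phi-\mu_1,e_l\ri$ are bounded, centered and orthonormal in $L^2(P_1)$. For $\sigma\in\{-1,1\}^N$, put
\[
w_\sigma=\sum_l\sigma_l\theta_lw_l,\qquad\theta_l^2=\varepsilon\eta_l/\|Q\|_\HS .
\]
Let $L$ bound all $|w_\sigma|$. Take the $X_t^A$ i.i.d.\ with law $(1+w_\sigma/L)\,dP_1$, independent of $\{X_t^{(1)}\}$, and take $\pi_n=L/\sqrt n$ for large $n$. The post-change law is $(1+w_\sigma/\sqrt n)\,dP_1$. Hence $\sqrt n\Delta_n=\sum_l\sigma_l\theta_l\sqrt{\eta_l}\,e_l$, and $n\|\Delta_n\|^2\ge\varepsilon\|Q\|_\HS/2$.

Let $b=\lceil Tn\rceil-k^*$, and let $\mathcal L$ be the likelihood ratio averaged over $\sigma$. With $\sigma,\sigma'$ independent and uniform,
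\[
\E_{H_0}\mathcal L^2=\E\Big(1+\frac1n\sum_l\sigma_l\sigma_l'\theta_l^2\Big)^b\le\prod_l\cosh(b\theta_l^2/n)\le e^{\varepsilon^2b^2/(2n^2)} .
\]
The average power exceeds the false alarm probability by at most $\frac12\E_{H_0}|\mathcal L-1|\le\frac12(\E_{H_0}\mathcal L^2-1)^{1/2}$.
\end{proof}

\begin{proof}[Proof of part (b)]
We build a stationary process that occasionally imitates the post-change process for $b_n$ steps.

\emph{Construction.} Let $N_n=\lfloor(T-1)n/(2b_n)\rfloor\to\infty$. Choose a subsequence $(n_l)$ and write $N_l,b_l,\epsilon_l$ for the values along it. We take it so sparse that $\sum_lN_l^{-1/4}<1/2$. By hypothesis,
\[
a_l:=4\sqrt{b_l}\,\epsilon_l/\log N_l\to0 .
\]
Let $E_{l,s}$ be standard exponential and $\zeta_t$ uniform on $[0,1]$, all independent, for $l\ge1$ and $s,t\in\Z$. We call $(E_{l,s})_s$ the $l$th layer. Define
\[
\theta_t=\sup_l\ \max_{t-b_l<s\le t}\epsilon_l\min\Big\{1,\frac{4(E_{l,s}-\log b_l-\frac14\log N_l)_+}{\log N_l}\Big\}\in[0,1].
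\]
Then $P(\theta_t>0)\le\sum_lN_l^{-1/4}<1/2$. Fix distinct $x_0,x_1\in\X$. For $\epsilon\in[0,1]$, put
\[
p_t=\tfrac14+\tfrac12\max(\theta_t,\epsilon),
\]
and let $X_t^\epsilon=x_1$ if $\zeta_t\le p_t$ and $X_t^\epsilon=x_0$ otherwise. These processes are stationary and nonconstant. We use $X^0$ before the change and $X^{\epsilon_n}$ after it. Then
\[
\|\Delta_n\|=\tfrac12\E(\epsilon_n-\theta_0)_+\|\Phi(x_1)-\Phi(x_0)\|\ge\tfrac14\epsilon_n\|\Phi(x_1)-\Phi(x_0)\| .
\]

\emph{Mixing.} Fix $l_0$ and put $\bar a=\sup_{l>l_0}a_l$. Let $\mathcal E$ be generated by the layers $l>l_0$, and $\mathcal E'$ by the layers $l\le l_0$. Let $G$ be a function of finitely many $X_t^\epsilon$. Its conditional mean given all layers is a polynomial $\bar G(p)$ in $p=(p_t)$, and
\[
\frac{\partial\bar G}{\partial p_t}=\frac{\E\{G\,(\id_{\{X_t^\epsilon=x_1\}}-p_t)\mid p\}}{p_t(1-p_t)} .
\]
Since $p_t(1-p_t)\ge3/16$, Bessel's inequality gives $\|\nabla\bar G\|^2\le\frac{16}3\var(G\mid p)$.

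If variables in the layers $l>l_0$ are changed from $E$ to $\tilde E$, then
\[
|\theta_t-\tilde\theta_t|^2\le\sum_{l>l_0}\frac{a_l^2}{b_l}\sum_{t-b_l<s\le t}|E_{l,s}-\tilde E_{l,s}|^2 .
\]
Summing over $t$ shows that $p$ is a $(\bar a/2)$-Lipschitz function of these variables, for the Euclidean norms.

The standard exponential law satisfies the Poincar\'e inequality $\var w(E)\le4\E w'(E)^2$ \citep{bobkov}. By the Efron--Stein inequality, its finite and countable products satisfy it with the same constant. Using the independence of $\mathcal E$ and $\mathcal E'$, we obtain
\[
\var\E(G\mid\mathcal E)\le\E\var(\bar G\mid\mathcal E')\le4\cdot\frac{\bar a^2}4\cdot\frac{16}3\var G=\frac{16}3\bar a^2\var G .
\]
Now let $G$ and $G'$ depend on finite index sets at distance at least $m'=\max_{l\le l_0}b_l$. They are conditionally independent given $\mathcal E$, so $\cov(G,G')=\cov\{\E(G\mid\mathcal E),\E(G'\mid\mathcal E)\}$. Infinite index sets follow by martingale convergence. Hence $\rho(m')\le\frac{16}3\bar a^2$, uniformly in $\epsilon$. Letting $l_0\to\infty$ proves Assumption~\ref{as:mix}, and Lemma~\ref{lem:ineq}(a) gives (\ref{eq:post}).

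\emph{The lower bound.} We count alarms in disjoint windows, as in \citet{lai}. Fix $n=n_l$, and write $b=b_l$ and $N=N_l$. Let $\beta$ be the minimum in the statement. Let $\mathcal B_k$ be the event that $\tilde k_n$, applied to the stream with a change at $k$, lies in $(k,k+b]$. Let
\[
\mathcal A_k=\{E_{l,k+1}\ge\log b+\tfrac12\log N\},\qquad P(\mathcal A_k)=b^{-1}N^{-1/2}.
\]
On $\mathcal A_k$, we have $\theta_t\ge\epsilon_l$ for $k<t\le k+b$. So the null stream $X^0$ agrees with the changed stream up to time $k+b$. Moreover, up to that time the changed stream does not depend on $E_{l,k+1}$. Indeed, this variable does not affect $\theta_t$ for $t\le k$, and afterwards it contributes at most $\epsilon_l$, which does not alter $\max(\theta_t,\epsilon_l)$.

Let $k_0\in\{n,n+2b,\dots,n+2(N-1)b\}$. For $k_0\le k<k_0+b$, the events
\[
\mathcal A_k\cap\mathcal B_k\cap\bigcap_{k_0\le k'<k}\mathcal A_{k'}^c
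\]
are disjoint, and each has probability at least $b^{-1}N^{-1/2}(\beta-N^{-1/2})$. On each of them, the null stream stops in $(k_0,k_0+2b]$. These $N$ intervals are disjoint, so $N^{1/2}(\beta-N^{-1/2})\le1$. Thus $\beta\le2N_l^{-1/2}\to0$.

\emph{The claim in Remark~\ref{rem:log}.} Let $\alpha_{1,1}(k)$ be the largest strong mixing coefficient between two single observations of $X^0$ at distance at least $k$. Deleting the layers with $b_l>k$ makes two such observations independent. It changes each of them with probability at most $\sum_{l:b_l>k}N_l^{-1/4}$. Hence
\[
\sum_k\alpha_{1,1}(k)^{1/2}\le C\sum_lb_lN_l^{-1/8}.
\]
If $b_n\le n^{1/10}$, then $b_nN_n^{-1/8}\to0$, and the sum is finite along a sufficiently sparse subsequence. This is the summability condition of ZKS. Finally, $P(X_t^0=x_1)<1/2$, so $\li\mu_1,\Phi(x)\ri$ takes different values at $x_0$ and $x_1$. The proof of Lemma~\ref{lem:clt} shows that $\sigma^2(\id_{\{x_1\}})>0$. Therefore $\li Q\mu_1,\mu_1\ri>0$.
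\end{proof}

\end{document}
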